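\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
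\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Absolute continuity in persistence of AR($1$) sequences]
{Persistence of AR($1$) sequences with Rademacher innovations: from singularity to absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the chain $X_{n+1}=aX_n+\xi_{n+1}$ with i.i.d.\ innovations $\pm1$, killed when it becomes negative. For $\frac12<a<\frac23$, Vysotsky and Wachtel showed that its persistence exponent $\lambda_a$ is a singular function of $a$ and that its limiting conditional distribution $\nu_a$ is singular. We treat the whole range $\frac12<a<1$ and show that both objects become absolutely continuous when the entropy of the surviving trajectories exceeds $\log(1/a)$.

For the exponent we find the Lebesgue decomposition of $d\lambda_a$ completely, for every bias of the innovations. In the symmetric case $d\lambda_a$ is equivalent to the Lebesgue measure on $(\frac23,1)$. For $\nu_a$ the entropy criterion holds outside a set of coefficients of Hausdorff dimension zero, and we determine which spaces $L^r$, $r<\infty$, contain the density. An example shows that the exceptional set cannot be removed.
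\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Motivation}
Fix $a\in(\frac12,1)$ and $p\in(0,1)$, and put $q=1-p$. Let $\xi_1,\xi_2,\ldots$ be independent random variables with $\pr(\xi_n=1)=p$ and $\pr(\xi_n=-1)=q$. We study the autoregressive chain and the exit time
\[
X_{n+1}=aX_n+\xi_{n+1},\qquad \tau=\inf\{n\ge0:X_n<0\},
\]
and write $\pr_x$ when $X_0=x$. Put $b=b_a=1/(1-a)$. A chain started in $[0,b]$ stays there until time $\tau$, and we take this interval as the state space.

The probability $\pr_x(\tau>n)$ decays at an exponential rate $\lambda_a=\lambda_a(p)$, the \emph{persistence exponent}. For innovations with a density, exact asymptotics were obtained by Hinrichs, Kolb and Wachtel~\cite{HKW}, and the dependence of the exponent on $a$ was studied in \cite{ABRS,AK,AMZ}. The closest work to ours is that of Vysotsky and Wachtel~\cite{VW}, on innovations $\pm1$. Their main result \cite[Theorem~1]{VW} concerns $a\in(\frac12,\frac23]$ and has three parts.
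\begin{enumerate}[(i)]
\item $\pr_x(\tau>n)$ is asymptotic to a multiple of $\lambda_a^n$, and the law of $X_n$ given $\tau>n$ converges to a quasi-stationary distribution $\nu_a$.
\item The function $a\mapsto\lambda_a$ is continuous and non-decreasing, and its Lebesgue--Stieltjes measure $d\lambda$ is carried by a closed Lebesgue null set.
\item The measure $\nu_a$ is singular unless $(a,p)=(\frac23,\frac12)$. In that case $\nu_a$ is uniform and $\lambda_a=\frac34$ (for this value see \cite[Remark~3(a)]{VW}).
\end{enumerate}
The proofs in \cite{VW} use the fact that, for $a<\frac23$, the position of the killed chain determines its past. For $a>\frac23$ the images of $[0,b]$ under the maps $x\mapsto ax\pm1$ overlap, and this fails.

Our aim is to find what replaces (ii) and (iii) in the presence of overlaps. As observed in \cite{VW}, part (iii) resembles the behaviour of the Bernoulli convolution, that is, of the stationary law of the chain without killing. For $p=\frac12$ and $a>\frac12$, this law is singular when $1/a$ is a Pisot number (Erd\H os~\cite{Erdos}). It is absolutely continuous for almost every $a$ (Solomyak~\cite{Sol}), and even outside a set of Hausdorff dimension zero (Shmerkin~\cite{Sh14}). Individual algebraic coefficients are the subject of the recent preprints \cite{Alg,Rat}. Results for typical parameters are also known for non-homogeneous self-similar measures \cite{KO,SSS} and, under a transversality condition, for parameter-dependent Gibbs measures \cite{BSSS}. They do not cover $\nu_a$, for which the very set of admissible trajectories changes with $a$. Moreover, the type of $\nu_a$ does not by itself give the type of $d\lambda$: we will see that the increments of $\lambda_a$ depend on the behaviour of $\nu_a$ at the single point $1/a$.

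\subsection{Main results}
A \emph{word} is a finite sequence $w=w_1\ldots w_n$ of letters $\pm1$, abbreviated to $\pm$. Put
\[
|w|=n,\qquad \Pi(w)=\prod_{i=1}^n\pr(\xi_1=w_i),\qquad x_w=x_w(a)=\sum_{i=1}^nw_ia^{n-i},\qquad f_w(x)=a^nx+x_w.
\]
Thus $f_w(x)$ is the position reached from $x$ with the innovations $w$. A non-empty word $e$ is \emph{irreducible} if $x_e\ge0$ and $x_s<0$ for every non-empty proper suffix $s$ of $e$. Let $\cI$ be the set of irreducible words. Let $\cN$ be the set of words all of whose non-empty suffixes $s$ satisfy $x_s<0$; it contains the empty word.

We begin with the extension of (i), which defines the objects that we study.

\begin{theorem}\label{thm:basic}
Let $a\in(\frac12,1)$ and $p\in(0,1)$. The equation
\begin{equation}\label{eq:lambda}
\sum_{e\in\cI}\Pi(e)\lambda^{-|e|}=1
\end{equation}
has a unique positive solution $\lambda_a=\lambda_a(p)$. It exceeds $p$ and is real-analytic in $p$. Put
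\[
Q(w)=\Pi(w)\lambda_a^{-|w|},\qquad \mu=\sum_{e\in\cI}|e|Q(e),\qquad V(x)=\sum_{v\in\cN}Q(v)\ind\{f_v(x)\ge0\}.
\]
There are $C>0$, $\gamma\in(0,1)$ and a probability measure $\nu_a$ on $[0,b]$ such that
\begin{equation}\label{eq:asymp}
\Big|\frac{\pr_x(\tau>n)}{\lambda_a^n}-\frac{V(x)}{\mu}\Big|+\big|\pr_x(X_n\le y\mid\tau>n)-\nu_a([0,y])\big|\le C\gamma^n
\end{equation}
for all $x,y\in[0,b]$ and $n\ge0$. The measure $\nu_a$ is quasi-stationary and has no atoms. For $a\ge\frac23$ its support is $[0,b]$.
\end{theorem}

Define
\begin{equation}\label{eq:h}
h(a,p)=\log\lambda_a(p)-p\log p-q\log q+pq\log\frac qp\cdot\frac{\partial}{\partial p}\log\lambda_a(p).
\end{equation}
This is the entropy per step of the surviving trajectories, see \eqref{eq:h2}. The \emph{supercritical set} is
\[
\cU_p=\big\{a\in(\tfrac12,1):h(a,p)>\log(1/a)\big\}.
\]

\begin{proposition}\label{prop:U}
We have $\cU_{1/2}=(\frac23,1)$. For $p\ne\frac12$ the set $\cU_p$ is open, and there is an $\eps>0$ such that $(1-\eps,1)\subset\cU_p\subset(\frac23+\eps,1)$.
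\end{proposition}

The next two theorems are our main results.

\begin{theorem}\label{thm:lambda}
For every $p\in(0,1)$, the function $a\mapsto\lambda_a$ is non-decreasing and locally H\"older continuous on $(\frac12,1)$, and it is strictly increasing on $[\frac23,1)$. On $\cU_p$ the measure $d\lambda$ is equivalent to the Lebesgue measure. On $(\frac12,1)\setminus\cU_p$ it is singular.
\end{theorem}

\begin{theorem}\label{thm:nu}
There is a set $E\subset(\frac12,1)$ of Hausdorff dimension zero such that the following holds for all $p\in(0,1)$.
\begin{enumerate}[a),leftmargin=*]
\item If $a\in(\frac12,1)\setminus\cU_p$ and $(a,p)\ne(\frac23,\frac12)$, then $\nu_a$ is singular.
\item If $a\in\cU_p\setminus E$, then $\nu_a$ is equivalent to the Lebesgue measure on $[0,b]$. For $r\in(1,\infty)$, its density belongs to $L^r$ if and only if
\begin{equation}\label{eq:Lr}
(p^r+q^r)\,\lambda_a\Big(\frac{p^r}{p^r+q^r}\Big)<a^{r-1}\lambda_a(p)^r.
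\end{equation}
\end{enumerate}
\end{theorem}

For $p=\frac12$, condition \eqref{eq:Lr} reads $2a\lambda_a>1$, which means that $a\in\cU_{1/2}$. So the exceptional case in (iii) is the point of a phase transition.

\begin{corollary}\label{cor:sym}
Let $p=\frac12$. Then $\lambda_a$ is absolutely continuous on $[\frac23,1)$, and its derivative is positive almost everywhere on this interval. For every $a\in(\frac23,1)\setminus E$, the measure $\nu_a$ has a density that belongs to $L^r$ for all $r<\infty$.
\end{corollary}

One could hope to dispense with $E$, or to upgrade absolute continuity of $\lambda_a$ to local Lipschitz continuity. Neither is possible.

\begin{proposition}\label{prop:pisot}
Let $a=0.6823\ldots$ be the real root of $a^3+a=1$. Then $\nu_a$ is singular for every $p\in(0,1)$. For $p=\frac12$ we have $\limsup_{\delta\downarrow0}(\lambda_{a+\delta}-\lambda_{a-\delta})/\delta=\infty$.
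\end{proposition}

\begin{remark}
\begin{enumerate}[(a),leftmargin=*]
\item For $p=\frac12$, the exponent rises from $\frac12$ to $\frac34$ as a devil's staircase, and then from $\frac34$ to $1$ as an absolutely continuous function. For $p\ne\frac12$ there is a third kind of behaviour: just to the right of $\frac23$ the exponent is strictly increasing and singular.
\item Theorem~\ref{thm:lambda} has no exceptional set. In Theorem~\ref{thm:nu} the set $E$ is not explicit, and we do not classify the individual $a\in\cU_p$ for which $\nu_a$ is singular. We also do not know whether $\cU_p$ is an interval when $p\ne\frac12$.
\end{enumerate}
\end{remark}

\subsection{Outline of the approach}
Read backwards, a surviving trajectory splits into irreducible words. This is the classical ladder decomposition, applied to the sums $\sum a^{-k}\xi_k$, and \eqref{eq:lambda} extends the equation for $\lambda_a$ found in \cite{VW}. It represents $\nu_a$ as a self-similar measure with countably many maps (Sections~\ref{sec:renewal} and~\ref{sec:conv}). In Section~\ref{sec:incr} we compare $\lambda_{a+\delta}-\lambda_{a-\delta}$ with the $\nu_a$-mass of a $\delta$-neighbourhood of $1/a$. For this we use an eigenvalue perturbation identity of the kind familiar for maps with holes, cf.\ Keller and Liverani~\cite{KL}.

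Absolute continuity of $\nu_a$ is proved in Section~\ref{sec:nu}. We follow Shmerkin's idea \cite{Sh14} of convolving a measure of full dimension with a measure whose Fourier transform decays. Since $\nu_a$ is not a convolution, we first write it as a mixture of convolutions, an idea from \cite{GSSY,SSS}. The deep results that we import are collected in Theorem~\ref{thm:cited}.

The main new step is in Section~\ref{sec:leb}. A surviving trajectory is monotone in $a$. This lets us convert regularity of $\nu_a$ on average in the space variable into regularity at the point $1/a$ on average in $a$. Proposition~\ref{prop:pisot} is proved in Section~\ref{sec:pisot}.

Throughout, $B(x,\delta)=[x-\delta,x+\delta]$, $\nu(g)=\int g\,d\nu$, and $f\nu$ is the image of $\nu$ under $f$. For a set of words $\cA$, we write $\cA_n$ for its words of length $n$ and $Q(\cA)=\sum_{w\in\cA}Q(w)$. The coefficient is displayed only when needed, as in $Q_a$ or $\cI(a)$. The constants $c,C>0$ and $\alpha,\gamma\in(0,1)$ may depend on $p$ and may change from line to line. In Sections~\ref{sec:renewal}--\ref{sec:incr} they are \emph{uniform for coefficients in a compact subset of $(\frac12,1)$}.

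\section{Renewal structure in reversed time and solvability of equation~\eqref{eq:lambda}}\label{sec:renewal}

A word $w$ \emph{survives from} $x\ge0$ if $f_u(x)\ge0$ for every prefix $u$ of $w$. Let $\cM$ and $\cL$ be the sets of words that survive from $0$ and from $b$, respectively. If a word survives from a point of $[0,b]$, then all its subwords are in $\cL$. The following monotonicity will be used repeatedly:
\begin{equation}\label{eq:mono}
\parbox{0.85\textwidth}{if $w$ survives from $x$ for the coefficient $a$, then it does so for every coefficient $s\in[a,1]$, and $\frac{d}{ds}\big(s^{|w|}x+x_w(s)\big)\ge0$ for these $s$.}
\end{equation}
It follows by induction from $\partial_sX_{k+1}=X_k+s\,\partial_sX_k$. In particular, $\cM(a)$ and $\cL(a)$ increase with $a$.

\begin{lemma}\label{lem:factor}
Every word has a unique representation $v\,e_j\ldots e_1$ with $j\ge0$, $v\in\cN$ and $e_1,\ldots,e_j\in\cI$. It survives from $x\ge0$ if and only if $f_v(x)\ge0$. In particular, $\cM$ is the set of products of irreducible words.
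\end{lemma}

\begin{proof}
A word in $\cN$ has no irreducible suffix. Any other word has exactly one, namely its shortest non-empty suffix $s$ with $x_s\ge0$. This gives existence and uniqueness.

If $e=us\in\cI$ with $u$ and $s$ non-empty, then $a^{|s|}x_u=x_e-x_s>0$. Hence irreducible words, and their products, survive from every non-negative point. If $v=us\in\cN$, then $a^{|s|}f_u(x)=f_v(x)-x_s\ge f_v(x)$. So $v$ survives from $x$ exactly when $f_v(x)\ge0$. For $x=0$ this forces $v$ to be empty.
\end{proof}

Let $d$ be the least integer with $a+\dots+a^d\ge1$; it exists since $a>\frac12$. The words $+$ and $e_*={+}^d{-}$ are irreducible.

The sequence $u_n=\pr_0(\tau>n)$ satisfies $u_{n+k}\ge u_nu_k$. We \emph{define} $\lambda=\lambda_a=\lim u_n^{1/n}$, so that $u_n\le\lambda^n\le1$. By \eqref{eq:mono}, $\lambda_a$ is non-decreasing in $a$. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:gf}
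\sum_{n\ge0}u_nz^n=\sum_{j\ge0}G(z)^j,\qquad\text{where } G(z)=\sum_{e\in\cI}\Pi(e)z^{|e|},\quad z\ge0.
\end{equation}
Since $G(z)\ge pz+p^dqz^{d+1}$, the series diverges for some $z<1/p$. Therefore $\lambda>p$.

\begin{lemma}\label{lem:anti}
For all $x\in[0,b]$, $n\ge0$ and intervals $I$ of length $a^n$,
\[
\pr_x(\tau>n)\le C\lambda^n,\qquad \pr_x(X_n\in I,\ \tau>n)\le C(\gamma\lambda)^n.
\]
\end{lemma}

\begin{proof}
Choose $j$ with $a^jb\le2$. Then $j$ pluses take $0$ to a point not smaller than $b-2$, so $\pr_{b-2}(\tau>n)\le p^{-j}u_{n+j}\le p^{-j}\lambda^n$. The chain started at $b$ stays there until the first minus, which takes it to $b-2$. As $\lambda>p$,
\[
\pr_x(\tau>n)\le\pr_b(\tau>n)\le p^n+\sum_{k=0}^{n-1}p^{k-j}\lambda^{n-k-1}\le C\lambda^n.
\]

For the second bound we use a sign-changing argument of Littlewood--Offord type. Let $\cA$ be the set of words $w$ of length $n$ that survive from $x$ and satisfy $f_w(x)\in I$. Choose $m$ with $a^m\le\frac13$ and fix a residue $l$ modulo $m$. Let $N_l(w)$ be the number of minuses of $w$ at positions congruent to $l$. Changing a subset $F$ of these minuses into pluses gives a word $w^F$ that survives from $x$, and
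\[
f_{w^F}(x)=f_w(x)+2\sum_{i\in F}a^{n-i}.
\]
For two distinct subsets of the residue class, the added terms differ by at least $a^{n-1}$, which exceeds the length of $I$. So the map $(w,F)\mapsto w^F$, $w\in\cA$, is injective. Summing $\Pi(w^F)=\Pi(w)(p/q)^{|F|}$ and using $1+p/q=1/q$, we get
\[
\sum_{w\in\cA}\Pi(w)q^{-N_l(w)}\le C\lambda^n.
\]
A word with at least $\eps n$ minuses has $N_l\ge\eps n/m$ for some $l$. The other words have total probability at most $z^{-\eps n}(p+qz)^n$ for any $z\in(0,1)$. Thus
\[
\pr_x(X_n\in I,\ \tau>n)\le Cm\,q^{\eps n/m}\lambda^n+\big(z^{-\eps}(p+qz)\big)^n.
\]
It remains to choose $z$, and then $\eps$, so small that $z^{-\eps}(p+qz)<\lambda$. All the choices can be made uniformly on a compact set of coefficients, because $\lambda_a$ is monotone.
\end{proof}

If $e\in\cI_n$, then $0\le x_e\le a^{n-1}$. If $v\in\cN_n\cap\cL$, then $0\le f_v(b)\le ba^n$. So Lemma~\ref{lem:anti} gives
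\begin{equation}\label{eq:tails}
Q(\cL_n)\le C,\qquad Q(\cI_n)+Q(\cN_n\cap\cL)\le C\gamma^n.
\end{equation}
Hence $1\le V\le C$ on $[0,b]$, and $G$ is continuous at $1/\lambda$. By \eqref{eq:gf}, $G<1$ to the left of this point and $G\ge1$ to the right of it. Therefore $G(1/\lambda)=1$, that is, $\lambda$ solves \eqref{eq:lambda}. The solution is unique by monotonicity.

Let $W_1,W_2,\ldots$ be independent random words with law $Q$ on $\cI$, under a probability $\bP=\bP_a$. Put $T_j=|W_1|+\dots+|W_j|$ and $\cR=\{0,T_1,T_2,\ldots\}$. By Lemma~\ref{lem:factor}, $U_n:=\bP(n\in\cR)=Q(\cM_n)$. We have
\begin{equation}\label{eq:renewal}
|U_n-1/\mu|\le C\gamma^n,\qquad U_n\ge c.
\end{equation}
The first bound is the renewal theorem for exponential tails. To see that it is uniform, note that $\bP(T_1=1)\ge p$ and $\bP(T_1=n)\le C\gamma^n$, and that the laws with these two properties form a compact family. For each of them, $(1-\bE z^{T_1})/(1-z)$ is analytic in $|z|<1/\gamma$ and has no zeros in $|z|\le1$. By compactness, its reciprocal $(1-z)\sum U_nz^n$ is uniformly bounded on a fixed disc of radius greater than one, and Cauchy's estimates apply. The second bound follows from the first and from $U_n\ge p^n$.

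Finally, let $O_n=\min(\cR\cap[n,\infty))-n$. Then \eqref{eq:tails} gives, for all $n\ge0$ and $i\ge1$,
\begin{equation}\label{eq:over}
\bP(O_n\ge i)\le\sum_{l>i}\bP(T_1\ge l)\le C\gamma^i.
\end{equation}

\section{Tail asymptotics and the limiting distribution $\nu_a$}\label{sec:conv}

Here we prove Theorem~\ref{thm:basic}, except for analyticity in $p$, which is shown in Section~\ref{ssec:entropy}.

\subsection{Construction of $\nu_a$}
Consider the left-infinite word $\eta=\ldots W_2W_1$, and number its letters from the right as $\eta_0,\eta_1,\ldots$. Thus $W_j$ occupies the positions $T_{j-1},\ldots,T_j-1$. Let $\nu=\nu_a$ be the law of
\[
Y=\sum_{i\ge0}a^i\eta_i=\lim_{j\to\infty}x_{W_j\ldots W_1}\in[0,b].
\]
Then
\begin{equation}\label{eq:selfsim}
\nu=\sum_{e\in\cI}Q(e)\,f_e\nu.
\end{equation}
By iteration, every finite measure on $[0,b]$ that solves \eqref{eq:selfsim} is a multiple of $\nu$. Write $[w]$ for the event that $\eta$ ends with $w$. If $w=e_j\ldots e_1\in\cM$, this is the event $\{W_1=e_1,\ldots,W_j=e_j\}$, since a word has at most one irreducible suffix. Hence
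\begin{equation}\label{eq:cyl}
\bP([w])=Q(w),\qquad \bP(Y\in\cdot\mid[w])=f_w\nu,\qquad w\in\cM.
\end{equation}

\subsection{Convergence and quasi-stationarity}
By Lemma~\ref{lem:factor}, \eqref{eq:tails} and \eqref{eq:renewal},
\[
\lambda^{-n}\pr_x(\tau>n)=\sum_{v\in\cN,\,|v|\le n}Q(v)\ind\{f_v(x)\ge0\}U_{n-|v|}=\frac{V(x)}\mu+O(\gamma^n).
\]
This is the first half of \eqref{eq:asymp}. Conditioning on the first step and letting $n\to\infty$, we get
\begin{equation}\label{eq:eigen}
\lambda V(x)=\E\big[V(ax+\xi_1);\,ax+\xi_1\ge0\big],\qquad x\in[0,b].
\end{equation}

Given $\tau>n$, factorize the word $\xi_1\ldots\xi_n$ as in Lemma~\ref{lem:factor}. The conditional probability that $|v|>n/2$ is exponentially small. Given also $v$, with $\ell=n-|v|\ge n/2$, the rest of the word is distributed as $\eta_{\ell-1}\ldots\eta_0$ conditioned on $\ell\in\cR$. Let $T$ be the first point of $\cR$ in $[n/4,\infty)$. On the event $T\le n/3$, this conditioning multiplies the law of $\eta_{T-1}\ldots\eta_0$ by $U_{\ell-T}/U_\ell$. Both this ratio and $\bP(T\le n/3)$ are exponentially close to $1$, by \eqref{eq:renewal} and \eqref{eq:over}.

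Therefore the conditioned chain can be coupled with $\eta$ so that, with probability at least $1-C\gamma^n$, we have $\xi_{n-i}=\eta_i$ for all $0\le i<n/4$. On this event $|X_n-Y|\le2ba^{n/4}$. In particular, for Lipschitz $g$,
\begin{equation}\label{eq:lipconv}
\big|\E_x[g(X_n)\mid\tau>n]-\nu(g)\big|\le C\gamma^n\Lip(g).
\end{equation}

If $I$ is an open interval of length $a^k$ and $n\ge k$, then the Markov property and Lemma~\ref{lem:anti} give $\pr_0(X_n\in I\mid\tau>n)\le C\gamma^kU_{n-k}/U_n$. Letting $n\to\infty$, we conclude that
\begin{equation}\label{eq:frost}
\nu_a(B(y,\delta))\le C\delta^\alpha,\qquad y\in\R,\ \delta>0.
\end{equation}
So $\nu$ has no atoms. The coupling and \eqref{eq:frost} give the second half of \eqref{eq:asymp}.

Let $F$ be a function of finitely many last letters of a word. For large $n$,
\[
\E_0[F(\xi_1\ldots\xi_{n+1});\tau>n+1]=\sum_\pm\Pi(\pm)\,\E_0\big[F(\xi_1\ldots\xi_n\pm);\,\tau>n,\ aX_n\pm1\ge0\big].
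\]
Divide by $u_{n+1}$ and let $n\to\infty$. By the coupling and the equality $\nu(\{1/a\})=0$,
\begin{equation}\label{eq:qs}
\bE F(\eta)=\sum_\pm Q(\pm)\,\bE\big[F(\eta\pm);\,aY\pm1\ge0\big],
\end{equation}
where $\eta\pm$ is $\eta$ with one more letter on the right. This identity extends to all bounded measurable $F$. Applied to functions of $Y$, it says that $\nu$ is quasi-stationary:
\begin{equation}\label{eq:qs2}
\nu(g)=\sum_\pm Q(\pm)\,\nu(g\circ f_\pm)\qquad\text{if $g=0$ on $(-\infty,0)$}.
\end{equation}
Iterating \eqref{eq:qs}, we also get, for every word $w$,
\begin{equation}\label{eq:dom}
\bP([w])=Q(w)\,\bP(w\text{ survives from }Y)\le Q(w)\ind\{w\in\cL\}.
\end{equation}

\subsection{The support}
Let $a\ge\frac23$, that is, $2/a\le b$. A point $y\in(0,b]$ lies in $f_+((0,b])$ if $y>1$, and in $f_-((0,b])$ if $y\le1$. Hence there are words $w^{(n)}$ of length $n$, each a suffix of the next, with $y\in f_{w^{(n)}}((0,b])$. Since $x_{w^{(n)}}\to y>0$, there is a first $n\ge1$ with $x_{w^{(n)}}\ge0$, and this word is irreducible. Repeating the argument, we see that
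\begin{equation}\label{eq:cover}
\text{every $y\in(0,b]$ lies in $f_w((0,b])$ for arbitrarily long words $w\in\cM$.}
\end{equation}
By \eqref{eq:cyl}, the support of $\nu_a$ is $[0,b]$.

\section{Dependence on the parameters $a$ and $p$}\label{sec:incr}

\subsection{Increments of the mapping $a\mapsto\lambda_a$}
For a left-infinite word $\eta$, put
\[
Y(s)=\sum_{i\ge0}s^i\eta_i,\qquad H(s)=sY(s)-1.
\]
These functions and their first two derivatives are bounded on compact subsets of $(\frac12,1)$, uniformly in $\eta$. By \eqref{eq:mono}, $Y'(a)\ge0$ holds $\bP_a$-a.s., and so $H'(a)\ge Y(a)$. Consequently, there is a locally uniform $\delta_0>0$ such that, $\bP_a$-a.s.,
\begin{equation}\label{eq:Hprime}
\text{if }|H(a)|\le\tfrac12,\text{ then }\tfrac14\le H'\le C\text{ on }B(a,\delta_0).
\end{equation}
Let $\cD_{a,s}$ be the event that exactly one of the numbers $H(a)$, $H(s)$ is negative. We decrease $\delta_0$ so that, for $|s-a|\le\delta_0$, we have $Y(s)\ge-1$ $\bP_a$-a.s., and $|H(a)|,|H(s)|\le\frac12$ on $\cD_{a,s}$.

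\begin{proposition}\label{prop:incr}
For $|s-a|\le\delta_0$ and $0<\delta\le\delta_0$,
\begin{gather}
c\,\bP_a(\cD_{a,s})\le|\lambda_s-\lambda_a|\le C\,\bP_a(\cD_{a,s}),\label{eq:incr}\\
c\,\nu_a\big(B(1/a,c\delta)\big)\le\lambda_{a+\delta}-\lambda_{a-\delta}\le C\,\nu_a\big(B(1/a,C\delta)\big).\label{eq:incr2}
\end{gather}
\end{proposition}

\begin{proof}
Extend $V_s$ to negative arguments by requiring \eqref{eq:eigen}, with coefficient $s$, to hold there too. Then $0\le V_s\le C$, and $V_s\ge p$ on $[-1,b_s]$. Put $F(\eta)=V_s(Y(s))$. We have, $\bP_a$-a.s., $p\le F\le C$ and
\[
\lambda_sF(\eta)=pF(\eta+)+qF(\eta-)\ind\{H(s)\ge0\}.
\]
Take expectations and subtract \eqref{eq:qs} multiplied by $\lambda_a$. This gives
\[
(\lambda_s-\lambda_a)\,\bE_aF=q\,\bE_a\Big[V_s(H(s))\big(\ind\{H(s)\ge0\}-\ind\{H(a)\ge0\}\big)\Big].
\]
The difference of the indicators vanishes outside $\cD_{a,s}$. On $\cD_{a,s}$ it equals the sign of $s-a$ by \eqref{eq:Hprime}, and $p\le V_s(H(s))\le C$. This proves \eqref{eq:incr}.

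The event $\cD_{a,a+\delta}\cup\cD_{a,a-\delta}$ is contained in $\{|H(a)|\le C\delta\}$, and by \eqref{eq:Hprime} it contains $\{|H(a)|<\delta/4\}$. This proves \eqref{eq:incr2}.
\end{proof}

By \eqref{eq:frost} and \eqref{eq:incr2}, $\lambda_a$ is locally H\"older continuous. It is strictly increasing on $[\frac23,1)$, because there $1/a$ is in the support of $\nu_a$. We also need the continuity of $\nu_a$.

\begin{lemma}\label{lem:holder}
For Lipschitz $g$ we have $|\nu_s(g)-\nu_a(g)|\le C\Lip(g)|s-a|^\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\delta=s-a>0$, $\Lip(g)=1$ and $g(0)=0$. Run the chains $X$ and $X'$ with coefficients $a$ and $s$, using the same innovations and the same starting point with law $\nu_a$. Then $|X_k-X_k'|\le C\delta$ for all $k$, and $\tau\le\tau'$ by \eqref{eq:mono}. If $\tau=k<\tau'$, then $X_{k-1}\in B(1/a,C\delta)$. So quasi-stationarity and \eqref{eq:frost} give $\pr(\tau\le n<\tau')\le Cn\delta^\alpha$. Since $\pr(\tau>n)\ge p^n$,
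\[
\big|\E[g(X_n')\mid\tau'>n]-\nu_a(g)\big|\le Cn\delta^\alpha p^{-n}.
\]
By \eqref{eq:lipconv}, this conditional expectation is within $C\gamma^n$ of $\nu_s(g)$. Take $n=\lceil c\log(1/\delta)\rceil$ with a small $c$.
\end{proof}

\subsection{The entropy}\label{ssec:entropy}
Put $t=\log(p/q)$ and $\Phi(t)=\Phi_a(t)=\log(\lambda_a(p)/q)$. If $N_+(w)$ is the number of pluses in $w$, then
\begin{equation}\label{eq:Phi}
Q(w)=\exp\big(tN_+(w)-|w|\Phi(t)\big).
\end{equation}
Thus $z=\Phi(t)$ is the unique real solution of $\sum_{e\in\cI}\exp(tN_+(e)-|e|z)=1$. By \eqref{eq:tails}, this series converges in a complex neighbourhood of $(t,\Phi(t))$. The implicit function theorem shows that $\Phi$ is real-analytic, which completes the proof of Theorem~\ref{thm:basic}. It also gives
\[
\Phi'=\frac{\bE N_+(W_1)}\mu,\qquad \Phi''=\frac{\bE\big(N_+(W_1)-|W_1|\Phi'\big)^2}\mu>0.
\]
The inequality is strict because $+$ and $e_*$ have different proportions of pluses. Since $dp/dt=pq$, definition \eqref{eq:h} becomes
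\begin{equation}\label{eq:h2}
h=\Phi(t)-t\Phi'(t)=-\frac{\bE\log Q(W_1)}{\mu}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
We have $h(a,\frac12)+\log a=\log(2a\lambda_a(\frac12))$. This function is strictly increasing, and it vanishes at $\frac23$ because $\lambda_{2/3}(\frac12)=\frac34$ by \cite{VW}. So $\cU_{1/2}=(\frac23,1)$.

If differentiable convex functions converge pointwise to a differentiable function, then their derivatives converge too. Hence $h$ is continuous in $a$, and $\cU_p$ is open. Since $\partial_th=-t\Phi''$, we have $h(a,p)<h(a,\frac12)\le\log(1/a)$ for $p\ne\frac12$ and $a\le\frac23$. By continuity, $\cU_p\subset(\frac23+\eps,1)$.

The persistence exponent of the simple random walk, for either strict or weak positivity, is $\lambda_1=1$ if $p\ge\frac12$ and $\lambda_1=2\sqrt{pq}$ otherwise. By \eqref{eq:mono}, $\lambda_a\le\lambda_1$. For fixed $n$ and $a$ close to $1$, we have $\lambda_a^n\ge u_n\ge\pr(\min_{1\le k\le n}(\xi_1+\dots+\xi_k)>0)$. So $\lambda_a\to\lambda_1$ as $a\to1$. Thus $\Phi_a$ converges to the function $\Phi_1$ that equals $\log(1+e^t)$ for $t\ge0$ and $\log2+t/2$ for $t\le0$. It is differentiable, so $h(a,p)\to\Phi_1(t)-t\Phi_1'(t)>0$, while $\log(1/a)\to0$.
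\end{proof}

We will use the random walk
\begin{equation}\label{eq:S}
S_j=\log\big(Q(W_j\ldots W_1)\,a^{-T_j}\big),\qquad \bE S_1=\mu\big(\log(1/a)-h\big).
\end{equation}
Its steps have finite variance. If $S_1=0$ a.s., then the words $+$ and $e_*$ give $p=q=a\lambda_a$, and so $(a,p)=(\frac23,\frac12)$.

\section{Singularity and absolute continuity of $\nu_a$}\label{sec:nu}

In this section we prove Theorem~\ref{thm:nu}. The coefficient $a$ is fixed, and constants may depend on it.

\subsection{Singularity}
We argue as Ngai and Wang \cite{NW} do for finitely many maps. Under the assumptions of Part a), the walk \eqref{eq:S} has non-negative mean and is not identically zero. So $\limsup S_j=\infty$ a.s. By \eqref{eq:cyl},
\[
\nu\big(B(Y,ba^{T_j})\big)\ge Q(W_j\ldots W_1)=e^{S_j}a^{T_j}.
\]
Thus $\nu$ is carried by the set where its upper density is infinite, which is a Lebesgue null set.

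\subsection{The exceptional set and the properties of the density}
For a finite measure $\sigma$, let $\|\sigma\|_{r,\delta}$ be the $L^r$-norm of $\sigma*\delta^{-1}\ind_{[0,\delta]}$. If two random variables differ by at most $C\delta$, then these norms of their laws are comparable. Also, $\|\sigma\|_{r,\delta}\le2\|\sigma\|_{r,\delta'}$ for $\delta'\le\delta$. The following known results define the set $E$.

\begin{theorem}[Erd\H os, Kahane, Hochman, Shmerkin]\label{thm:cited}
There is a set $E$ of Hausdorff dimension zero such that every $a\in(\frac12,1)\setminus E$ has the following two properties.
\begin{enumerate}[a),leftmargin=*]
\item Let $r\in(1,\infty)$, $\ell\ge1$ and $J\subset\{0,\ldots,\ell-1\}$. Let $\zeta$ be a random element of $\{-1,1\}^J$ with $\sum_z\pr(\zeta=z)^r\le a^{\ell(r-1)}$, and let $\zeta^{(0)},\zeta^{(1)},\ldots$ be its independent copies. Then the law $\sigma$ of $\sum_{i\ge0}\sum_{j\in J}a^{i\ell+j}\zeta^{(i)}_j$ satisfies $\|\sigma\|_{r,\delta}\le\delta^{-o(1)}$ as $\delta\to0$.
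\item There is a $\kappa\in(0,1)$ such that, for all large $n$ and all $\theta$ with $a^{-n/2}\le|\theta|\le a^{-n}$, at least $\kappa n$ of the integers $0\le j<n$ satisfy
\begin{equation}\label{eq:nonres}
|\cos((1-a)a^j\theta)|\le1-\kappa.
\end{equation}
\end{enumerate}
\end{theorem}

Here are the precise sources. By Hochman \cite{Ho} (see \cite[Definition~1.4]{Sh19} and the lines after it), the following holds outside a set of dimension zero. There are $c>0$ and infinitely many $n$ such that $|P(a)|\ge c^n$ for all non-zero polynomials $P$ of degree at most $n$ with coefficients in $\{0,\pm1\}$. For such $a$, the homogeneous self-similar measure $\sigma$ has exponential separation. By Shmerkin \cite[Theorem~1.11]{Sh19}, applied to a one-point model, its $L^r$-dimension is
\[
\min\Big\{1,\frac{\log\sum_z\pr(\zeta=z)^r}{(r-1)\ell\log a}\Big\}=1.
\]
This is Part a). The Erd\H os--Kahane estimate \cite[Proposition~2.2]{Sh14} says that, outside a set of dimension zero, there is a $c>0$ with the following property. For all large $N$ and all $z\in[1,1/a]$, at least $cN$ of the numbers $za^{-j}$, $0\le j<N$, are at distance at least $c$ from the integers. Part b) follows on writing $(1-a)|\theta|/\pi=za^{-(N-1)}$, where $n/3\le N\le n$ for large $n$.

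Fix a Schwartz function $\chi$ whose Fourier transform satisfies $\ind_{[-1/2,1/2]}\le\widehat\chi\le\ind_{[-1,1]}$, and put $\chi_n(x)=a^{-n}\chi(a^{-n}x)$.

\begin{proposition}\label{prop:LP}
Let $a\in\cU_p\setminus E$. There is an integer $m\ge1$ such that the functions $\psi_k=\chi_{km}-\chi_{(k-1)m}$ satisfy $\|\nu*\psi_k\|_1=O(e^{-k})$.
\end{proposition}

We first deduce Theorem~\ref{thm:nu}.b from this estimate. The sequence $\nu*\chi_{km}$ converges in $L^1$, so $\nu$ has a density $\phi=\phi_a$. Moreover, $\|\phi(\cdot+y)-\phi\|_1\le C|y|a^{-km}+Ce^{-k}$ for all $k$. Optimizing over $k$, we find that for all sufficiently small $\beta>0$,
\begin{equation}\label{eq:besov}
\|\phi_a(\cdot+y)-\phi_a\|_1\le\beta^{-1}|y|^\beta,\qquad y\in\R.
\end{equation}

For the equivalence we use a density point argument, as in Mauldin and Simon \cite{MS}. By \eqref{eq:cyl}, $\nu\ge Q(w)f_w\nu$ for $w\in\cM$. So the set $\{\phi>0\}$ fills at least the same proportion of $f_w([0,b])$ as of $[0,b]$. Since $a>\frac23$, \eqref{eq:cover} shows that $\{\phi=0\}$ has no density points in $(0,b)$. Hence $\phi>0$ a.e.\ on $[0,b]$.

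Condition \eqref{eq:Lr} can be written as
\begin{equation}\label{eq:Lr2}
\Phi(rt)<r\Phi(t)+(r-1)\log a.
\end{equation}
Suppose that it holds. Then it also holds for some $r'>r$. By \eqref{eq:Phi}, and by \eqref{eq:tails} applied with $r't$ in place of $t$,
\[
\sum_{w\in\cL_\ell}Q(w)^{r'}\le C\exp\big(\ell(\Phi(r't)-r'\Phi(t))\big).
\]
As $Q(\cL_\ell)\ge U_\ell\ge c$, Theorem~\ref{thm:cited}.a applies, for all large $\ell$, with the exponent $r'$ and with $\zeta$ having the law $Q/Q(\cL_\ell)$ on $\cL_\ell$. By \eqref{eq:dom}, the law of the last $k\ell$ letters of $\eta$ is at most $C^k$ times the law of $k$ independent copies of $\zeta$, where $C$ does not depend on $\ell$. Therefore $\|\nu\|_{r',a^{k\ell}}\le C^ke^{o(k)}$. Since $\ell$ is arbitrarily large, $\|\nu\|_{r',\delta}\le\delta^{-o(1)}$. As $\chi$ decays rapidly, this gives $\|\nu*\psi_k\|_{r'}\le e^{o(k)}$. Interpolating with Proposition~\ref{prop:LP}, we get $\sum_k\|\nu*\psi_k\|_r<\infty$, and so $\phi\in L^r$.

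Conversely, let $\phi\in L^r$. By \eqref{eq:selfsim}, $\phi=\sum_{e\in\cI}Q(e)a^{-|e|}\phi\circ f_e^{-1}$. The terms of $+$ and $e_*$ are a.e.\ positive on $[1,b]$ and $[x_{e_*},b-2]$, respectively. These intervals overlap, since $b>3$. So the $r$-th power of the sum strictly exceeds the sum of the $r$-th powers on a set of positive measure. Integrating, we get $\sum_{e\in\cI}Q(e)^ra^{-(r-1)|e|}<1$. By \eqref{eq:Phi} and the equation that defines $\Phi(rt)$, this is \eqref{eq:Lr2}.

\subsection{Proof of Proposition~\ref{prop:LP}}
We start with a Fourier estimate for surviving words.

\begin{lemma}\label{lem:fourier}
For every $\kappa\in(0,1)$ there are $c_0,C>0$ with the following property. Let $\ell\ge0$, $\theta\in\R$, and let $N$ be the number of $0\le j<\ell$ that satisfy \eqref{eq:nonres}. If $\cA\subset\cM_\ell$ is defined by a condition on $N_+(w)$ alone, then
\[
\Big|\sum_{w\in\cA}Q(w)e^{i\theta x_w}\Big|\le Ce^{-c_0N}.
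\]
\end{lemma}

\begin{proof}
Among these $N$ integers choose a $(d+2)$-separated set $A\subset[0,\ell-d-2]$ with $|A|\ge N/(d+2)-1$. Let $\Omega_j$ be the event that $j\in\cR$ and the next two irreducible words are $+$ and $e_*$, in either order.

For $j\in A$, interchanging these two words is a measure-preserving involution of $\Omega_j$. It changes $\cR$ only inside $(j,j+d+2)$, and it acts on the letters by transposing $\eta_j$ and $\eta_{j+1}$, which are distinct. So it preserves the events $\Omega_{j'}$, $j'\in A$, and the event $\{\eta_{\ell-1}\ldots\eta_0\in\cA\}$. The two transposed letters contribute $\pm(1-a)a^j$ to $x_{\eta_{\ell-1}\ldots\eta_0}$. Using \eqref{eq:cyl} and averaging over all the available interchanges, we see that the modulus of the sum is at most
\[
\Sigma(A):=\bE\prod_{j\in A}(1-\kappa\ind_{\Omega_j}).
\]

We show by induction on $|A|$ that $\Sigma(A)\le e^{-c_1|A|}$ for all finite $(d+2)$-separated sets of non-negative integers. Let $j=\min A$ and $O=O_{j+d+2}$. The event $\Omega_j$ is determined by the words up to the renewal time $j+d+2+O$, and at most $1+O$ points of $A$ precede this time. By the renewal property and the induction hypothesis,
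\[
\Sigma(A)\le e^{-c_1|A|}\,\bE\big[(1-\kappa\ind_{\Omega_j})e^{c_1(1+O)}\big]\le e^{-c_1|A|}\big(\bE e^{c_1(1+O)}-\kappa\bP(\Omega_j)\big).
\]
By \eqref{eq:renewal}, $\bP(\Omega_j)$ is bounded below uniformly in $j$. By \eqref{eq:over}, the last bracket is at most $1$ if $c_1$ is small enough.
\end{proof}

Fix $h'<h$ and an integer $L\ge2$ with $(1-1/L)h'>\log(1/a)$. Take $\kappa$ from Theorem~\ref{thm:cited}.b and $c_0$ from Lemma~\ref{lem:fourier}. Choose $\eps\in(0,\kappa/2)$ so that
\begin{equation}\label{eq:eps}
16^\eps e^{-c_0\kappa/(2L)}<1.
\end{equation}
The integer $m$ is chosen last and is large. Below, $c$ and $C$ do not depend on $m$, while $C_m$ may. Let $k$ be large and put $n=km$.

1. \emph{Good words.} Let $\cG=\{w\in\cL_m:Q(w)\le e^{-h'm}\}$. By Lemma~\ref{lem:factor},
\[
Q(\cL_m\setminus\cG)=\sum_{v\in\cN\cap\cL}Q(v)\,\bP\big(\text{for some $j$: } T_j=m-|v|,\ Q(v)Q(W_j\ldots W_1)>e^{-h'm}\big).
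\]
By \eqref{eq:h2} and the strong law of large numbers, each probability tends to $0$ as $m\to\infty$. By \eqref{eq:tails} and dominated convergence, $Q(\cL_m\setminus\cG)\to0$. In particular, $c\le Q(\cG)\le C$ for large $m$.

2. \emph{Decomposition into convolutions.} Consider the cells $\cC_i=\{im,\ldots,(i+1)m-1\}$. The letters of $\eta$ in a cell always form a word of $\cL_m$. Let $\cB$ be the set of $0\le i<k$ for which this word is not in $\cG$. By \eqref{eq:dom} and Step 1, for large $m$,
\[
\bP(|\cB|>\eps k)\le C^kQ(\cL_m\setminus\cG)^{\eps k}\le e^{-k}.
\]

Call $W_j$ \emph{marked} if it occupies one of the positions $0,m,\ldots,km$. Let $\omega$ be the list of the marked words together with their positions, and let $\Lambda$ be their total length. The positions of $\cC_i$, $i<k$, that are not covered by marked words form an interval $\cF_i$, possibly empty. We have
\[
\bP(\omega)=\prod_{e\text{ marked}}Q(e)\prod_{i<k}U_{|\cF_i|}\le\prod_{e\text{ marked}}Q(e).
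\]
Given $\omega$, the words in $\cF_0,\ldots,\cF_{k-1}$ and the sequence $(\eta_j)_{j\ge n}$ are independent, and the word in $\cF_i$ has the law $Q/U_{|\cF_i|}$ on $\cM_{|\cF_i|}$.

To specify $\omega$, it suffices to record, for each of the $k+1$ distinguished positions, either nothing or a word with one of its letters singled out; each marked word is recorded once. So for any weights $z(e)\ge0$,
\[
\sum_\omega\prod_{e\text{ marked}}z(e)\le\Big(1+\sum_{e\in\cI}|e|z(e)\Big)^{k+1}.
\]
Take $z(e)=Q(e)\gamma^{-|e|/2}$, with $\gamma$ from \eqref{eq:tails}. This gives $\bP(\Lambda>\eps n)\le C^k\gamma^{\eps n/2}\le e^{-k}$ for large $m$. Taking $z(e)=4^{-|e|}$ shows that at most $3^{k+1}4^{\eps n}$ lists $\omega$ have $\Lambda\le\eps n$.

Let $\nu_{\omega,\cB}$ be the law of $Y$ restricted to the event that $\omega$ and $\cB$ take given values. Up to a measure of mass at most $2e^{-k}$, $\nu$ is the sum of at most $C^k4^{\eps n}$ measures $\nu_{\omega,\cB}$ with $\Lambda\le\eps n$ and $|\cB|\le\eps k$. Fix one of them. By conditional independence,
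\[
\nu_{\omega,\cB}=\bP(\omega)\,\rho_0*\dots*\rho_{k-1}*\rho_\infty.
\]
Here $\rho_\infty$ is a probability measure, and $\rho_i$ is the conditional law of $\sum_{j\in\cC_i}a^j\eta_j$ given $\omega$, restricted to the event that the word in $\cC_i$ is or is not in $\cG$, as prescribed by $\cB$. For a residue $l$ modulo $L$, let $K_l$ be the set of $i<k$ with $i\not\equiv l$ and $i\notin\cB$. Let $\sigma_l$ be $\bP(\omega)$ times the convolution of the $\rho_i$, $i\in K_l$. Then for every $l$,
\begin{equation}\label{eq:split}
|\widehat\nu_{\omega,\cB}|\le|\widehat\sigma_l|\prod_{i<k,\ i\equiv l}|\widehat\rho_i|.
\end{equation}

3. \emph{The first factor.} Let $\tilde\eta$ be a left-infinite word whose cells are independent, with law $Q/Q(\cG)$ on $\cG$. For a set $K$ of indices, let $\tilde\sigma_K$ be the law of $\sum_{i\in K}\sum_{j\in\cC_i}a^j\tilde\eta_j$. For large $m$ we have $(e^{-h'm}/Q(\cG))^{L-1}\le a^{Lm}$. So Theorem~\ref{thm:cited}.a, with $r=2$ and $\ell=Lm$, applies to $\tilde\sigma_{\{i:\,i\not\equiv l\}}$. Dropping the cells $i\ge k$ changes the sum by at most $ba^n$. Hence
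\[
\|\tilde\sigma_{\{i<k:\,i\not\equiv l\}}\|_{2,a^n}\le C_m2^{\eps n}.
\]
This measure is the convolution of $\tilde\sigma_{K_l}$ with the law of a sum of at most $\eps n$ signed terms, and the latter has an atom of mass at least $2^{-\eps n}$. So $\|\tilde\sigma_{K_l}\|_{2,a^n}\le C_m4^{\eps n}$.

The measure $\sigma_l$ is the law of $\sum_{i\in K_l}\sum_{j\in\cC_i}a^j\eta_j$, restricted to an event on which all these cells carry words of $\cG$. By \eqref{eq:dom} and \eqref{eq:tails}, $\sigma_l\le C^k\tilde\sigma_{K_l}$. Plancherel's theorem now gives
\begin{equation}\label{eq:first}
\Big(\int_{|\theta|\le a^{-n}}|\widehat\sigma_l(\theta)|^2d\theta\Big)^{1/2}\le C\|\sigma_l\|_{2,a^n}\le C_mC^k4^{\eps n}.
\end{equation}

4. \emph{The second factor.} Let $\widehat\psi_k(\theta)\ne0$. As $k$ is large, $a^{-n/2}\le|\theta|\le a^{-n}$. Let $N_i$ be the number of $j\in\cF_i$ that satisfy \eqref{eq:nonres}. By Theorem~\ref{thm:cited}.b, $\sum_iN_i\ge\kappa n-\Lambda\ge\kappa n/2$. Given $\omega$, whether the word in $\cC_i$ is in $\cG$ depends only on the number of pluses in $\cF_i$. So Lemma~\ref{lem:fourier}, applied at the frequency $a^{\min\cF_i}\theta$, and \eqref{eq:renewal} give $|\widehat\rho_i(\theta)|\le Ce^{-c_0N_i}$. Hence there is a residue $l=l(\theta)$ with
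\begin{equation}\label{eq:second}
\prod_{i<k,\ i\equiv l}|\widehat\rho_i(\theta)|\le C^ke^{-c_0\kappa n/(2L)}.
\end{equation}

5. \emph{Conclusion.} Split the support of $\widehat\psi_k$ according to the value of $l(\theta)$, apply \eqref{eq:split}--\eqref{eq:second}, and sum over the pairs $(\omega,\cB)$ retained in Step 2. By \eqref{eq:eps}, for large $m$,
\[
\sum_{\omega,\cB}\|\nu_{\omega,\cB}*\psi_k\|_2\le C_mC^k\big(16^\eps e^{-c_0\kappa/(2L)}\big)^{km}\le C_me^{-k}.
\]
By the Cauchy--Schwarz inequality and the bound $\|\psi_k\|_1\le C$, the integral of $|\nu*\psi_k|$ over $[-1,b+1]$ is $O(e^{-k})$. The integral over the complement is at most $\int_{|x|>1}|\psi_k|\le Ca^{(k-1)m}$, which is also $O(e^{-k})$ for large $m$. \qed

\section{Lebesgue decomposition of the measure $d\lambda$}\label{sec:leb}

In this section we finish the proof of Theorem~\ref{thm:lambda}. For $\beta\in(0,1)$, let $A_\beta$ be the set of $a$ for which $\nu_a$ has a density satisfying \eqref{eq:besov}. It is closed in $(\frac12,1)$, by Lemma~\ref{lem:holder} and the Kolmogorov--Riesz compactness theorem. We have shown that
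\begin{equation}\label{eq:Acover}
\cU_p\setminus E\subset\bigcup_{j\ge2}A_{1/j}.
\end{equation}
Let $\Delta(x)=\max(1-|x|,0)$. Given $\varrho\in(0,1)$, define the smoothed densities
\[
\Psi_k(a,y)=\varrho^{-k}\int\Delta\Big(\frac{x-y}{\varrho^k}\Big)\nu_a(dx).
\]
They satisfy
\begin{equation}\label{eq:Psi}
\tfrac12\nu_a\big(B(y,\varrho^k/2)\big)\le\varrho^k\Psi_k(a,y)\le\nu_a\big(B(y,\varrho^k)\big).
\end{equation}
The key estimate controls them along any decreasing curve $y=y(a)$ that is steep enough.

\begin{proposition}\label{prop:curve}
Let $a_0\in(\frac12,1)$ and $\beta\in(0,1)$. There are a neighbourhood $[a_1,a_2]$ of $a_0$ and constants $\varrho,\vartheta\in(0,1)$, $C$, $k_0$ with the following property. Let $J\subset[a_1,a_2]$ be an interval, let $R\ge1$, and let $y:J\to\R$ be differentiable with $y'\le-R$. For $k\ge k_0$, partition $\R$ into intervals $P$ of length $\varrho^k/R$, and put
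\[
\eps_k(P)=\sup_{a\in P\cap J\cap A_\beta}\big|\Psi_{k+1}(a,y(a))-\Psi_k(a,y(a))\big|,
\]
with $\sup\varnothing=0$. Then $\varrho^k\sum_P\eps_k(P)\le C\vartheta^k$.
\end{proposition}

We use this in the next two subsections and prove it in Section~\ref{ssec:curve}.

\subsection{Absolute continuity on $\cU_p$}
Apply Proposition~\ref{prop:curve} with $J=[a_1,a_2]$, $y(a)=1/a$ and $R=1$. Write $m_k(a)=\Psi_k(a,1/a)$. The intervals $P$ with $\varrho^k\eps_k(P)>\vartheta^{k/2}d\lambda(P)$ have total $d\lambda$-measure at most $C\vartheta^{k/2}$. By the Borel--Cantelli lemma, for $d\lambda$-a.e.\ $a\in J\cap A_\beta$ and all large $k$,
\[
|m_{k+1}(a)-m_k(a)|\le\vartheta^{k/2}\varrho^{-k}\big(\lambda_{a+\varrho^k}-\lambda_{a-\varrho^k}\big).
\]
By \eqref{eq:incr2} and \eqref{eq:Psi}, there is a fixed $j\ge0$ such that, for large $k$,
\[
\varrho^{-k}\big(\lambda_{a+\varrho^k}-\lambda_{a-\varrho^k}\big)\le Cm_{k-j}(a).
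\]
Thus $m_{k+1}(a)\le(1+C\vartheta^{k/2})\max_{i\le k}m_i(a)$ for large $k$, and the sequence $m_k(a)$ is bounded. Using the last display again, we see that $d\lambda$ has finite upper density at $d\lambda$-a.e.\ point of $J\cap A_\beta$.

The singular part of $d\lambda$ is carried by the points of infinite density, so it gives no mass to $J\cap A_\beta$. Since $a_0$ and $\beta$ are arbitrary, \eqref{eq:Acover} shows that it gives no mass to $\cU_p\setminus E$. Finally, $d\lambda(E)=0$, because $\lambda_a$ is locally H\"older continuous and $E$ has Hausdorff dimension zero.

\subsection{Positivity of the derivative on $\cU_p$}
By \eqref{eq:Acover}, it suffices to show that $Z=\{a\in A_\beta:a>\frac23,\ \lambda_a'=0\}$ is a Lebesgue null set. Suppose that it is not. Let $a_0\in Z$ be a density point of $Z$, and write $b=b_{a_0}$.

Since $2/a_0<b$, we can choose $\eps\in(0,\frac12)$ with $(2+2\eps)/a_0\le b-2\eps$. Consider the map that sends $y$ to $(y-1)/a_0$ if $y>1+2\eps$, and to $(y+1)/a_0$ otherwise. It preserves the interval $[2\eps,b-2\eps]$, which contains $1/a_0$. So there is a sequence of signs such that the functions
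\[
y_0(s)=1/s,\qquad y_{i+1}(s)=(y_i(s)\mp1)/s
\]
satisfy $y_i(a_0)\in[2\eps,b-2\eps]$ for all $i$. By induction,
\[
-y_n'(s)=s^{-n}\Big(s^{-2}+\sum_{i=1}^ns^{i-1}y_i(s)\Big).
\]
As $s$ increases from $a_0$, we thus have $s^{-i}\le-y_i'(s)\le Cs^{-i}$ for all $i\le n$, for as long as $s\le a_2$ and $y_0,\ldots,y_n$ stay in $[0,b]$. Hence there is a $c_2>0$ such that, for large $n$, on the interval $J_n=[a_0,a_0+c_2a_0^n]$ we have
\[
y_0,\ldots,y_n\in[\eps,b-\eps],\qquad R_n\le-y_n'\le CR_n,\qquad\text{where }R_n=a_0^{-n}/2.
\]

Let $s\in Z\cap J_n$. By \eqref{eq:incr2}, $\nu_s(B(1/s,\delta))=o(\delta)$ as $\delta\to0$. By \eqref{eq:qs2}, for $\delta\le\eps$ and $i<n$,
\[
\nu_s\big(B(y_i(s),\delta)\big)\ge\min(p,q)\,\nu_s\big(B(y_{i+1}(s),\delta)\big).
\]
So $\Psi_k(s,y_n(s))\to0$ as $k\to\infty$. Summing the increments and applying Proposition~\ref{prop:curve} to $y_n$, we get
\[
R_n\int_{Z\cap J_n}\Psi_k(s,y_n(s))\,ds\le\sum_{i\ge k}\varrho^i\sum_P\eps_i(P)\le C\vartheta^k,\qquad k\ge k_0,
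\]
where $C$ depends on neither $n$ nor $k$.

Fix $k$ and let $n\to\infty$. We have $\Psi_k\le\varrho^{-k}$ and $R_n|J_n\setminus Z|\to0$. By Lemma~\ref{lem:holder}, $\Psi_k(s,\cdot)\to\Psi_k(a_0,\cdot)$ uniformly as $s\to a_0$. After a change of variables, we obtain
\[
\limsup_{n\to\infty}\int_{y_n(J_n)}\Psi_k(a_0,y)\,dy\le C\vartheta^k.
\]
However, $y_n(J_n)$ is a subinterval of $[0,b]$ of length at least $c_2/2$. Once $\varrho^k\le c_2/8$, the integral is at least the $\nu_{a_0}$-measure of the middle half of this interval. Since $\nu_{a_0}$ has full support, this measure is bounded below by a positive constant independent of $n$ and $k$. For large $k$ we get a contradiction.

\subsection{Proof of Proposition~\ref{prop:curve}}\label{ssec:curve}
Fix an $\alpha\in(0,1)$ for which \eqref{eq:frost} and Lemma~\ref{lem:holder} hold in a compact neighbourhood of $a_0$. Put $\Theta=\max(a_2/a_1,\lambda_{a_2}/\lambda_{a_1})$. By continuity of $\lambda_a$, we can choose $[a_1,a_2]$ within this neighbourhood so short that
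\begin{equation}\label{eq:Theta}
\Theta^2a_2^{\alpha\min(\alpha,\beta)/4}<1.
\end{equation}
Put
\[
\varrho=a_2^{1+\alpha/4},\qquad\delta=\varrho^k,\qquad r=\delta a_1^{-k}\le\Theta^ka_2^{\alpha k/4}.
\]
The function $\psi(x)=\varrho^{-1}\Delta(x/\varrho)-\Delta(x)$ is Lipschitz, vanishes outside $[-1,1]$, and has integral zero. Let $g_a(x)=\psi((x-y(a))/\delta)$ and $I_a=B(y(a),\delta)$. Then
\[
\nu_a(g_a)=\delta\big(\Psi_{k+1}(a,y(a))-\Psi_k(a,y(a))\big).
\]
Treating the even and the odd intervals $P$ separately, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{a\in\Gamma}|\nu_a(g_a)|\le C\vartheta^k
\end{equation}
for every $\delta/R$-separated set $\Gamma\subset J\cap A_\beta$.

Fix $a\in\Gamma$. We expand $\nu_a(g_a)$ into terms $Q_a(w)\nu_a(g_a\circ f_w)$, starting from the empty word. The function $g_a\circ f_w$ vanishes outside the interval $f_w^{-1}(I_a)$, and there are three cases.
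\begin{itemize}
\item If this interval misses $[0,b_a]$, the term is zero and we discard it.
\item If it contains $0$, we keep the term and call $w$ a \emph{boundary} word for $a$.
\item Otherwise it lies in $(0,\infty)$. If $|w|=k$, we keep the term and call $w$ a \emph{regular} word for $a$. If $|w|<k$, we use \eqref{eq:qs2} to replace the term by those of ${+}w$ and ${-}w$.
\end{itemize}
For a kept word $w$ and each proper suffix $s$ of it, $f_s^{-1}(I_a)\subset(0,\infty)$. So $w$ survives from every point of the non-empty set $f_w^{-1}(I_a)\cap[0,b_a]$. Thus all kept words are in $\cL(a)\subset\cL(a_2)$, and boundary words are in $\cM(a)$. Also, $Q_a(w)\le\Theta^kQ_{a_2}(w)$.

Let $\Sigma_w$ be the sum of $|\nu_a(g_a\circ f_w)|$ over those $a\in\Gamma$ for which $w$ is kept. By \eqref{eq:tails},
\[
\sum_{a\in\Gamma}|\nu_a(g_a)|\le\Theta^k\sum_{w\in\cL(a_2),\,|w|\le k}Q_{a_2}(w)\Sigma_w\le Ck\,\Theta^k\max_w\Sigma_w.
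\]
In view of \eqref{eq:Theta}, estimate \eqref{eq:goal} will follow from
\begin{equation}\label{eq:Sigma}
\Sigma_w\le C\big(r^\alpha+r^\beta+ka_2^{\alpha k/2}\big).
\end{equation}
Fix $w$ and put $F(s)=x_w(s)-y(s)$, so that $g_a(f_w(x))=\psi\big((a^{|w|}x+F(a))/\delta\big)$.

1. \emph{The coefficients for which $w$ is a boundary word.} They satisfy $|F(a)|\le\delta$. If $a<a'$ are two of them, then \eqref{eq:mono} gives $F(a')-F(a)\ge R(a'-a)\ge\delta$. So there are at most three of them. By \eqref{eq:frost}, each contributes at most $C\nu_a(f_w^{-1}(I_a))\le Cr^\alpha$.

2. \emph{The coefficients for which $w$ is regular.} They satisfy $|F(a)|\le\delta+b_aa^k\le Ca_2^k$. For such $a$, \eqref{eq:mono} with $x=b_a$ gives $x_w'(s)\ge-b_aks^{k-1}\ge-\frac12$ on $[a,a_2]$, provided that $k_0$ is large. So any two of these coefficients $a<a'$ satisfy
\begin{equation}\label{eq:sep}
F(a')-F(a)\ge R(a'-a)/2\ge\delta/2.
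\end{equation}
Hence there are at most $Ca_2^k/\delta$ of them, and they lie within $Ca_2^k$ of one another. Fix one of them, $\bar a$, and replace each $\nu_a(g_a\circ f_w)$ by
\begin{equation}\label{eq:frozen}
\int\psi\Big(\frac{\bar a^kx+F(a)}\delta\Big)\phi_{\bar a}(x)\,dx.
\end{equation}
By Lemma~\ref{lem:holder}, each replacement causes an error of at most
\[
C\delta^{-1}\big(a_2^k|a-\bar a|^\alpha+|a^k-\bar a^k|\big)\le Ck\,\delta^{-1}a_2^{(1+\alpha)k}.
\]
The total error is at most $Ck\,\delta^{-2}a_2^{(2+\alpha)k}=Ck\,a_2^{\alpha k/2}$.

The first factor of the integrand in \eqref{eq:frozen} is bounded, has integral zero, and vanishes outside an interval $I_a'$ of length $2\bar r$, where $\bar r=\delta\bar a^{-k}\le r$. So we may subtract from $\phi_{\bar a}$ its average over $I_a'$, and the modulus of \eqref{eq:frozen} is at most
\[
\frac C{\bar r}\int_{I_a'}\int_{-2\bar r}^{2\bar r}|\phi_{\bar a}(x+z)-\phi_{\bar a}(x)|\,dz\,dx.
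\]
By \eqref{eq:sep}, the centres of the intervals $I_a'$ are $\bar r/2$-separated, so no point lies in more than five of them. As $\bar a\in A_\beta$, the sum of these bounds is at most $Cr^\beta$. This proves \eqref{eq:Sigma} and the proposition. \qed

\subsection{Singularity outside $\cU_p$}
We need to show that $\lambda_a'=0$ for a.e.\ $a\notin\cU_p$. Every point where the derivative exists and is finite belongs to one of the closed sets
\[
Z_M=\{a:|\lambda_s-\lambda_a|\le M|s-a|\text{ for all }s\in(\tfrac12,1)\},\qquad M=1,2,\ldots.
\]
By the differentiation theorem for measures, a.e.\ $a\in Z_M$ satisfies
\begin{equation}\label{eq:small}
d\lambda\big([a,a+\delta]\setminus Z_M\big)=o(\delta),\qquad\delta\to0.
\end{equation}
Suppose that $a\in Z_M\setminus\cU_p$ satisfies \eqref{eq:small}, that $a\ne\frac23$, and that $\lambda_a'>0$. We will reach a contradiction. Below $\delta$ is small, and constants may depend on $a$ and $M$.

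Put $H_w(s)=sx_w(s)-1$. If a left-infinite word ends with $w$, then $|H(s)-H_w(s)|\le b_ss^{|w|}$. The same bound holds for $H_u$ in place of $H$ when $u$ ends with $w$. Let $N=\lceil C_1\log(1/\delta)\rceil$, where $C_1$ is so large that $b_ss^N\le\delta^3$ for $s\in[a,a+3\delta]$.

By \eqref{eq:incr}, the event $\cD_{a,a+\delta}\setminus\cD_{a,a+2\delta^2}$ has $\bP_a$-probability at least $c\delta$. On this event, \eqref{eq:Hprime} gives $H(a+\delta^2)\le-\delta^2/4$ and $H(a+2\delta)\ge\delta/4$. By \eqref{eq:tails}, $\bP_a(T_N>C_2N)\le\delta^2$ for a suitable $C_2$. Let $\cW_0$ be the set of products $w$ of $N$ words from $\cI(a)$ such that
\[
|w|\le C_2N,\qquad H_w(a+\delta^2)<-\delta^3,\qquad H_w(a+2\delta)>\delta^3.
\]
The above shows that $Q_a(\cW_0)\ge c\delta$.

Let $\cW$ consist of the words $vw$, where $w\in\cW_0$ and $v$ is a product of $N^4$ words from $\cI(a)$ with $|v|\le N^5$ and $Q_a(v)\ge e^{N^2}a^{|v|}$. The walk \eqref{eq:S} has non-negative mean and is not identically zero. By the central limit theorem and the law of large numbers, $\bP_a(S_{N^4}\ge N^2,\ T_{N^4}\le N^5)\ge c$. Therefore
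\begin{equation}\label{eq:heavy}
Q_a(\cW)\ge c\delta,\qquad Q_a(u)\ge e^{N^2-CN}a^{|u|}\quad\text{for }u\in\cW.
\end{equation}
All words of $\cW$ have the same number of irreducible factors. So none of them is a suffix of another, and the events $[u]$, $u\in\cW$, are disjoint.

Let $u\in\cW$. Then $|u|=o(1/\delta)$, and $u\in\cM(s)$ for $s\ge a$. Since $a\in Z_M$, \eqref{eq:cyl} gives
\[
s^{|u|}\le2a^{|u|},\qquad\bP_s([u])=Q_s(u)\ge\tfrac12Q_a(u),\qquad s\in[a,a+3\delta].
\]
By the definition of $\cW_0$, the function $H_u$ has a zero $s_u\in(a+\delta^2,a+2\delta)$. As $x_u(s_u)>1$, \eqref{eq:mono} gives $H_u'\ge x_u\ge\frac12$ on $[a,a+3\delta]$. Put $J_u=B(s_u,C_3a^{|u|})$ with a large constant $C_3$. This interval lies in $[a,a+3\delta]$, because $a^{|u|}\le\delta^3$. On the event $[u]$, the function $H$ is negative on $[a,\min J_u]$ and positive on $[\max J_u,a+3\delta]$. So $[u]\subset\cD_{s,s'}$ whenever $J_u\subset[s,s']\subset[a,a+3\delta]$. By \eqref{eq:incr},
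\begin{equation}\label{eq:lower}
\lambda_{s'}-\lambda_s\ge c\sum_{u\in\cW:\ J_u\subset[s,s']}Q_a(u),\qquad a\le s<s'\le a+3\delta.
\end{equation}

First take $[s,s']=J_u$. By \eqref{eq:heavy}, $d\lambda(J_u)>M|J_u|$ for small $\delta$, so $J_u$ does not meet $Z_M$. Now apply \eqref{eq:lower} to each connected component of the finite union $\bigcup_{u\in\cW}J_u$. We get
\[
d\lambda\big([a,a+3\delta]\setminus Z_M\big)\ge c\,Q_a(\cW)\ge c\delta,
\]
which contradicts \eqref{eq:small}. The proof of Theorem~\ref{thm:lambda} is complete.

\section{An exceptional coefficient}\label{sec:pisot}

\begin{proof}[Proof of Proposition~\ref{prop:pisot}]
We use Garsia's separation argument \cite{Garsia} and a singularity criterion in the spirit of Lau, Ngai and Rao \cite{LNR}.

1. \emph{The irreducible words.} Read a word of length $n$ from the right, and put $z_0=0$ and $z_{j+1}=(z_j\mp1)/a$ when the next letter is $\pm$. Then $z_j=-a^{-j}x_s$, where $s$ is the suffix of length $j$. So the word is irreducible if and only if $z_1,\ldots,z_{n-1}>0\ge z_n$. Once $z_j\ge b$, the sequence stays in $[b,\infty)$. Hence a minus can be read only when $z_j<b-2=1.14\ldots$. Using $1/a=1+a^2$, we compute
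\begin{gather*}
0\xrightarrow{-}\tfrac1a\xrightarrow{+}a\xrightarrow{-}1+\tfrac1a\xrightarrow{+}\tfrac1{a^2}\xrightarrow{+}1+a\xrightarrow{+}1,\\
1\xrightarrow{-}\tfrac2a\xrightarrow{+}(1+a)^2\xrightarrow{+}2+a\xrightarrow{+}1+\tfrac1a.
\end{gather*}
Of these points only $0$, $a$ and $1$ are below $b-2$, and at each of them a plus ends the word. With $u=Q(+)$ and $v=Q({+}{+}{-})$, equation \eqref{eq:lambda} therefore reads
\begin{equation}\label{eq:pisot}
u+v+\frac{uv^2}{1-u^4v}=1.
\end{equation}

We claim that
\begin{equation}\label{eq:three}
u>a,\qquad\text{or}\qquad v>a^3,\qquad\text{or}\qquad uv^2+u^4v>a^7.
\end{equation}
Otherwise the fraction in \eqref{eq:pisot} is at most $a^7<0.069$, and so $u+v>0.931$. As $a<0.683$ and $a^3<0.318$, we get $u>0.613$ and $v>0.248$. Then $uv^2+u^4v>0.072>a^7$, a contradiction.

2. \emph{Singularity.} For $w\in\cM_n$, put
\[
D(w)=a^{-n}Q\big(\{w'\in\cM_n:x_{w'}=x_w\}\big).
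\]
Clearly $D(w'w)\ge D(w')D(w)$. The computation in Step 1 shows that the words
\[
w^{(1)}={+}{+}{+}{-}{+}{-}{+},\qquad w^{(2)}={+}{+}{+}{+}{+}{+}{-}
\]
survive from $1$ and take $1$ to $1$. Their weights are $uv^2$ and $u^4v$. In the three cases of \eqref{eq:three}, $D$ tends to infinity along the words ${+}^j$, $({+}{+}{-})^j$ and ${+}(w^{(1)})^j$, respectively. So $D$ is unbounded.

The number $1/a$ is a root of $z^3=z^2+1$, and the other two roots lie in the open unit disc. If $w$ and $w'$ have length $n$ and $x_w\ne x_{w'}$, then $a^{-n}(x_w-x_{w'})$ is a non-zero algebraic integer whose other two conjugates are bounded. Its norm is at least $1$ in modulus, so $|x_w-x_{w'}|\ge ca^n$. Hence $x_w$ takes at most $Ca^{-n}$ values on $\cM_n$, and $Q(\{w\in\cM_n:D(w)<\eps\})\le C\eps$.

Put $D_j=D(W_j\ldots W_1)$. By \eqref{eq:renewal}, for a small $\eps$ and every $n$, with probability at least $c$ there is a $j$ such that $T_j=n$ and $D_j\ge\eps$. So with positive probability, $D_j\ge\eps$ infinitely often. Fix $w\in\cM$. On $\{D_j\ge\eps\}$, the conditional probability of $\sup_iD_i\ge\eps D(w)$ given $W_1,\ldots,W_j$ is at least $Q(w)$. By L\'evy's zero--one law and the unboundedness of $D$, we have $\sup_iD_i=\infty$ with positive probability.

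By \eqref{eq:cyl}, $\nu(B(Y,ba^{T_j}))\ge D_ja^{T_j}$. Hence $\nu$ is not absolutely continuous. Its absolutely continuous part also solves \eqref{eq:selfsim}, so it is a multiple of $\nu$, and it must vanish.

3. \emph{The exponent.} Let $p=\frac12$. Since $a>\frac23$, we have $u=1/(2\lambda_a)<a$ and $v=u^3<a^3$. So \eqref{eq:three} gives $2u^7>a^7$. The $2^j$ words ${+}\,w^{(i_1)}\ldots w^{(i_j)}\,{+}{+}{+}{-}{+}$ belong to $\cM_{7j+6}$ and take $0$ to $1/a$. By \eqref{eq:cyl},
\[
a^{-7j}\,\nu_a\big(B(1/a,ba^{7j+6})\big)\ge u^6(2u^7/a^7)^j\to\infty,
\]
and it remains to apply \eqref{eq:incr2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alg} \emph{Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}. Preprint, arXiv:2612.39357.
\bibitem{Rat} \emph{Absolute continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions}. Preprint, arXiv:2612.33422.
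\bibitem{ABRS} G.~Alsmeyer, A.~Bostan, K.~Raschel and T.~Simon. Persistence for a class of order-one autoregressive processes and Mallows--Riordan polynomials. arXiv:2112.03016.
\bibitem{AK} F.~Aurzada and M.~Kettner. Persistence exponents via perturbation theory: AR(1)-processes. arXiv:1810.09861.
\bibitem{AMZ} F.~Aurzada, S.~Mukherjee and O.~Zeitouni. Persistence exponents in Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
\bibitem{BSSS} B.~B\'ar\'any, K.~Simon, B.~Solomyak and A.~\'Spiewak. Typical absolute continuity for classes of dynamically defined measures. arXiv:2107.03692.
\bibitem{Erdos} P.~Erd\H os. On a family of symmetric Bernoulli convolutions. \emph{Amer. J. Math.} 61 (1939).
\bibitem{GSSY} D.~Galicer, S.~Saglietti, P.~Shmerkin and A.~Yavicoli. $L^q$ dimensions and projections of random measures. \emph{Nonlinearity} 29 (2016).
\bibitem{Garsia} A.~M.~Garsia. Arithmetic properties of Bernoulli convolutions. \emph{Trans. Amer. Math. Soc.} 102 (1962).
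\bibitem{HKW} G.~Hinrichs, M.~Kolb and V.~Wachtel. Persistence of one-dimensional AR(1)-sequences. \emph{J. Theoret. Probab.} 33 (2020).
\bibitem{Ho} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} 180 (2014).
\bibitem{KO} A.~K\"aenm\"aki and T.~Orponen. Absolute continuity in families of parametrised non-homogeneous self-similar measures. arXiv:1812.05006.
\bibitem{KL} G.~Keller and C.~Liverani. Rare events, escape rates and quasistationarity: some exact formulae. \emph{J. Stat. Phys.} 135 (2009).
\bibitem{LNR} K.-S.~Lau, S.-M.~Ngai and H.~Rao. Iterated function systems with overlaps and self-similar measures. \emph{J. London Math. Soc.} 63 (2001).
\bibitem{MS} R.~D.~Mauldin and K.~Simon. The equivalence of some Bernoulli convolutions to Lebesgue measure. \emph{Proc. Amer. Math. Soc.} 126 (1998).
\bibitem{NW} S.-M.~Ngai and Y.~Wang. Self-similar measures associated to IFS with non-uniform contraction ratios. \emph{Asian J. Math.} 9 (2005).
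\bibitem{SSS} S.~Saglietti, P.~Shmerkin and B.~Solomyak. Absolute continuity of non-homogeneous self-similar measures. \emph{Adv. Math.} 335 (2018).
\bibitem{Sh14} P.~Shmerkin. On the exceptional set for absolute continuity of Bernoulli convolutions. \emph{Geom. Funct. Anal.} 24 (2014); arXiv:1303.3992.
\bibitem{Sh19} P.~Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. \emph{Ann. of Math.} 189 (2019); arXiv:1609.07802.
\bibitem{Sol} B.~Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H os problem). \emph{Ann. of Math.} 142 (1995).
\bibitem{VW} V.~Vysotsky and V.~Wachtel. Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms. arXiv:2305.10038.
\end{thebibliography}

\end{document}
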